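\documentclass[12pt,twoside,a4paper]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\dimH}{\dim_H}

\begin{document}

\title[Intervals in projections of product sets]{The Euclidean nonempty-interior problem for product sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subseteq\R$ be a Borel set. Fourier analysis shows that the dilated sumset $A+t_2A+\cdots+t_nA$ and the shifted product $(t_1+A)\cdots(t_n+A)$ contain intervals for suitable parameters once $\dimH A>2/n$. Hong, Liang and Shen conjectured that both thresholds can be lowered when $n\ge3$. We prove both conjectures, for almost every choice of parameters, under the hypothesis
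\[
 \dimH A>\min\Big\{\frac{3}{2n-1},\ \frac{1}{n-\lceil\log_2 n\rceil}\Big\}.
\]
No threshold below $1/n$ is possible, so this is asymptotically optimal.

For uniformly perfect sets, a class that includes all Ahlfors regular sets of positive dimension, we solve the linear problem exactly: the threshold for almost every dilated sumset to contain an interval is $1/(n-1)$.
\end{abstract}

\maketitle

\section{Introduction and the main results}\label{sec:intro}

By the Marstrand--Mattila theorem, a Borel set $E\subseteq\R^n$ with $\dimH E>1$ projects onto a set of positive length in almost every line. Interior points are harder to obtain. Peres and Schlag \cite{PS} showed that they appear when $\dimH E>2$, and examples built from Besicovitch sets show that the number $2$ cannot be lowered; see \cite{Mat04}, and \cite{HLS2} for recent work on projections of higher rank.

When $E=A^n$ with $A\subseteq\R$, the projections are the dilated sumsets $t_1A+\cdots+t_nA$, and the Peres--Schlag theorem applies if $\dimH A>2/n$. Hong, Liang and Shen \cite{HLS} found that products behave better than general sets over prime fields. For $n\ge3$ and $A\subseteq\mathbb F_p$ with $|A|\gg_n p^{3/(2n-1)}$, they proved that some dilated sumset, and some shifted product
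\[
 (t_1+A)(t_2+A)\cdots(t_n+A),
\]
is the whole field. Over $\R$ they reached the threshold $2/n$ for shifted products. They conjectured that, for every $n\ge3$, both Euclidean thresholds can be lowered to $2/n-\varepsilon_n$ for some $\varepsilon_n>0$ \cite[Conjectures 1.5 and 1.9]{HLS}.

There is an evident limit to such an improvement. If the Hausdorff and box dimensions of $A$ coincide and are less than $1/n$, then every smooth image of $A^n$ in $\R$ is a null set. We show that this limit is asymptotically the truth: for product sets, interior points cost almost nothing more than positive length. Under a mild regularity hypothesis, we show that they cost exactly one summand.

\subsection{Linear projections}

For $n\ge3$, put
\begin{equation}\label{eq:alphan}
 \alpha_n:=\min_{1\le j<n}\ \max\Big\{\frac1{n-j},\ \frac{2^j+1}{2^j(n-j+1)-1}\Big\}.
\end{equation}
The second entry of the maximum is the smaller one when $2^j-1\ge n-j$. The choices $j=1$ and $j=\lceil\log_2n\rceil$ therefore give
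\[
 \alpha_n\le\frac3{2n-1}<\frac2n
 \qquad\text{and}\qquad
 \alpha_n\le\frac1{n-\lceil\log_2n\rceil}.
\]

\begin{thm}\label{thm:general}
Let $n\ge3$, and let $A\subseteq\R$ be a Borel set with $\dimH A>\alpha_n$. Then $A+t_2A+\cdots+t_nA$ contains a nonempty open interval for almost every $(t_2,\ldots,t_n)\in\R^{n-1}$.
\end{thm}

This proves \cite[Conjecture 1.5]{HLS}, and shows that the best threshold in that conjecture is $(1+o(1))/n$.

A compact set $K\subseteq\R$ with at least two points is \emph{uniformly perfect} if there is $c\in(0,1)$ such that, for every $a\in K$ and $0<r\le\operatorname{diam}K$, some $b\in K$ satisfies $cr\le|a-b|\le r$. Examples include compact Ahlfors regular sets of positive dimension. Sufficiently long sums of such sets are known to contain intervals, with a number of summands that depends on a thickness constant; see Feng and Wu \cite{FW}. In the next theorem only the dimension matters.

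\begin{thm}\label{thm:perfect}
Let $n\ge3$, and let $A\subseteq\R$ be a Borel set that contains a uniformly perfect set. If
\[
 \dimH A>\frac1{n-1},
\]
then $A+t_2A+\cdots+t_nA$ contains a nonempty open interval for almost every $(t_2,\ldots,t_n)\in\R^{n-1}$.
\end{thm}

The exponent is best possible.

\begin{thm}\label{thm:sharp}
Let $n\ge2$ and $\alpha<1/(n-1)$. There is a uniformly perfect set $A\subseteq\R$ with $\dimH A\ge\alpha$ such that $A+t_2A+\cdots+t_nA$ has empty interior for almost every $(t_2,\ldots,t_n)\in\R^{n-1}$.
\end{thm}

The obstruction is multiplicative, as in the two-fold example of Shkredov recorded in \cite[Remark 1.3]{HLS}. The positive result, on the other hand, uses very little of the product structure. One uniformly perfect factor, however small, lowers the Peres--Schlag threshold from $2$ to $1$.

\begin{thm}\label{thm:factor}
Let $E\subseteq\R^m$ be a Borel set with $\dimH E>1$, and let $K\subseteq\R$ be uniformly perfect. Write $t\cdot E:=\{t\cdot x:x\in E\}$. Then, for almost every $t\in\R^m$,
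\[
 \dimH\{s\in\R:\ t\cdot E+sK\text{ has empty interior}\}\le\max\{2-\dimH E,\,0\}.
\]
\end{thm}

\subsection{Product-type projections}

Both positive results for $A^n$ carry over to shifted products. The first case below proves \cite[Conjecture 1.9]{HLS}, again with an asymptotically optimal threshold.

\begin{thm}\label{thm:product}
Let $n\ge3$, and let $A\subseteq\R$ be a Borel set. Suppose that
\begin{enumerate}
\item[(a)] $\dimH A>\alpha_n$, or
\item[(b)] $\dimH A>1/(n-1)$ and $A$ contains a uniformly perfect set.
\end{enumerate}
Then $(t_1+A)\cdots(t_n+A)$ contains a nonempty open interval for almost every $(t_1,\ldots,t_n)\in\R^n$.
\end{thm}

Two gaps remain. For arbitrary Borel sets, we locate the almost-everywhere linear threshold only between $1/(n-1)$ and $\alpha_n$. For shifted products, and for the question whether a single good choice of dilations exists, our only lower bound is $1/n$.

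\medskip
\noindent\textbf{Outline of ideas.}
In \cite{HLS}, the complement of a partial sumset in $\mathbb F_p$ is first shown to be small and is then removed with an incidence theorem. The complement of a compact subset of $\R$ is never small, so we work with
\[
 H(S):=\R\setminus(S+\Q).
\]
Rational translates also appear in the counterexamples of \cite{Mat04,PS}. By Baire's theorem, $S$ has interior if $H(S)$ is empty. Once a partial sumset has passed the threshold for positive length, a Fourier estimate shows that its set $H$ has positive codimension $e$.

A point $x$ lies in $H(S+tA)$ exactly when $x-tA\subseteq H(S)$. Hence the planar set of all such pairs $(x,t)$ has a small projection in every direction indexed by $A$. The projection theorem of Ren and Wang then shows that one more summand replaces $e$ by $2e+\dimH A$. After at most about $\log_2n$ steps the codimension exceeds $1$, and nothing is left. Repeated squaring of an uncovered set goes back to Rogers \cite{Rog} and to Erd\H os and R\'enyi \cite{ER}, and a similar logarithm occurs in Bourgain's work on $(n,k)$-sets \cite{Bou}. If the last summand is uniformly perfect, a stronger projection estimate finishes the argument in one step.

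For Theorem~\ref{thm:sharp}, we make $\log|A-z|$ resemble a generalized arithmetic progression over a long range of scales. The radial projection of $A^n$ from $(z,\ldots,z)$ then loses the dimension of one factor, and most hyperplanes through this point miss $A^n$. We use a dense set of centers $z$, each in its own range of scales.

\subsection*{Organization}
Section~\ref{sec:prelim} contains the notation and the results that we quote. Theorems~\ref{thm:general} and~\ref{thm:product}(a) are proved in Section~\ref{sec:general}. Theorems~\ref{thm:perfect}, \ref{thm:factor} and~\ref{thm:product}(b) are proved in Section~\ref{sec:perfect}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
We write $X\ll Y$ if $X\le CY$ for a constant $C$ that does not depend on the scale or frequency under discussion. The symbol $|X|$ denotes cardinality for finite sets and Lebesgue measure otherwise. We set $\dimH\varnothing=-\infty$, so a bound $\dimH X\le d$ with $d<0$ means that $X$ is empty. For $a\in\R$, let
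\[
 \pi_a(u,v):=u+av.
\]

\subsection{Energies and slices}
If $E\subseteq\R^m$ is Borel and $0<\sigma<\dimH E$, Frostman's lemma gives a probability measure $\mu$ on a compact subset of $E$ with $\mu(B(x,r))\ll r^\sigma$ and
\begin{equation}\label{eq:energy}
 I_\sigma(\mu):=\iint|x-y|^{-\sigma}\,d\mu(x)\,d\mu(y)
 =c_{m,\sigma}\int|\widehat\mu(\xi)|^2|\xi|^{\sigma-m}\,d\xi<\infty;
\end{equation}
see \cite[Chapters 2 and 3]{Mat15}. We also need the following consequence of \cite[Theorem 7.7]{Mat95}.

\begin{prop}\label{prop:slice}
Let $B\subseteq\R^2$. Then $\dimH\{x:(x,t)\in B\}\le\dimH B-1$ for almost every $t\in\R$.
\end{prop}

\subsection{The Ren--Wang projection theorem}
The following theorem is due to Ren and Wang \cite[Theorem 1.2]{RW}, whose proof builds on work of Orponen and Shmerkin \cite{OS}.

\begin{prop}\label{prop:RW}
If $B\subseteq\R^2$ is Borel and $0\le\gamma\le\min\{\dimH B,1\}$, then
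\[
 \dimH\{a\in\R:\dimH\pi_a(B)<\gamma\}\le\max\{2\gamma-\dimH B,\,0\}.
\]
\end{prop}

\subsection{Two combinatorial facts}
The first is Erd\H os's form of the Littlewood--Offord inequality \cite{Erd}.

\begin{prop}\label{prop:LO}
Let $e_1,\ldots,e_k$ be real numbers with $|e_l|\ge\lambda>0$, and choose signs independently and uniformly. Then $\sum_l\pm e_l$ lies in any given interval of length $\lambda$ with probability $O(k^{-1/2})$.
\end{prop}

The second is a standard regularization lemma.

\begin{lem}\label{lem:regular}
Let $F_1,\ldots,F_p$ be maps on a nonempty finite set $G_0$, and let $\Lambda:=1+\log_2|G_0|$. There is $G\subseteq G_0$ with $|G|\ge|G_0|/(2\Lambda^p)$ such that, for each $i$, the sizes of the nonempty fibers of $F_i|_G$ differ by a factor of at most $4p\Lambda^p$.
\end{lem}

\begin{proof}
By pigeonholing, there are numbers $s_i$ and a set $G_1$ of at least $|G_0|/\Lambda^p$ points such that every fiber of $F_i$ in $G_0$ that meets $G_1$ has size in $[s_i,2s_i)$. Thus $F_i$ takes at most $|G_0|/s_i$ values on $G_1$. Starting from $G_1$, repeatedly delete any fiber of any $F_i$ that has fewer than $s_i/(2p\Lambda^p)$ remaining points. At most $|G_0|/(2\Lambda^p)$ points are deleted in total. Let $G$ be the set that remains.
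\end{proof}

\section{Projections of arbitrary Borel sets}\label{sec:general}

Taking logarithms turns a shifted product into a sum, so we treat the two problems together. In the \emph{linear case}, let $\phi(t,a):=ta$. In the \emph{product case}, let $\phi(t,a):=\log|t+a|$.

A pair $(J,A)$, consisting of a compact interval $J$ and a nonempty compact set $A$, is \emph{admissible} if we are in the linear case, or if we are in the product case and $t+a\ne0$ for all $t\in J$ and all $a$ in the convex hull of $A$. In the product case, if each $(J_i,A_i)$ is admissible and $t_i\in J_i$, then
\begin{equation}\label{eq:exp}
 (t_1+A_1)\cdots(t_n+A_n)=\pm\exp\big(\phi(t_1,A_1)+\cdots+\phi(t_n,A_n)\big)
\end{equation}
for one fixed sign.

Recall that $H(S)=\R\setminus(S+\Q)$. For compact sets $S,S'\subseteq\R$, the definition gives
\begin{equation}\label{eq:recursion}
 H(S+S')=\{x\in\R:\ x-S'\subseteq H(S)\}.
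\end{equation}
If $H(S)=\varnothing$, then $S$ has nonempty interior, by Baire's theorem. We first bound $H(S)$ by Fourier analysis.

\begin{lem}\label{lem:sobolev}
Let $e>0$. If a compact set $S\subseteq\R$ supports a probability measure $\nu$ with $\int|\widehat\nu(\xi)|^2(1+|\xi|)^e\,d\xi<\infty$, then $\dimH H(S)\le1-e$.
\end{lem}

\begin{proof}
Suppose not. Then some compact set $F\subseteq H(S)$ supports a probability measure $\mu$ with
\[
 \int|\widehat\mu(\xi)|^2(1+|\xi|)^{-e}\,d\xi<\infty.
\]
For $e\le1$ this follows from \eqref{eq:energy}, and for $e>1$ a point mass will do. By the Cauchy--Schwarz inequality, $\widehat\mu\,\overline{\widehat\nu}$ is integrable. Hence $F-S$ supports a probability measure with a continuous density, and so it contains an interval. In particular it contains a rational number, which contradicts $F\cap(S+\Q)=\varnothing$.
\end{proof}

\begin{lem}\label{lem:start}
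Let $(J_i,A_i)$, $1\le i\le k$, be admissible pairs with $\dimH A_i>\sigma$, where $0<\sigma<1$ and $k\sigma>1$. Then, for almost every $t\in J_1\times\cdots\times J_k$,
\[
 \dimH H\big(\phi(t_1,A_1)+\cdots+\phi(t_k,A_k)\big)\le2-k\sigma.
\]
\end{lem}

\begin{proof}
Choose a probability measure $\mu_i$ on $A_i$ with $I_\sigma(\mu_i)<\infty$, and let $\mu_{i,t}$ be its image under $\phi(t,\cdot)$. We follow the computation in \cite[Section 5]{HLS}. For distinct $a,b\in A_i$, the derivative in $t$ of $\phi(t,a)-\phi(t,b)$ equals $a-b$ or $(b-a)/((t+a)(t+b))$. In either case it is monotone on $J_i$ and has size $\gg|a-b|$. Van der Corput's lemma gives, for $|\xi|\ge1$,
\[
 \int_{J_i}|\widehat{\mu_{i,t}}(\xi)|^2\,dt
 \ll\iint\min\Big\{1,\frac1{|\xi||a-b|}\Big\}\,d\mu_i(a)\,d\mu_i(b)\ll|\xi|^{-\sigma}.
\]
Let $\nu_t:=\mu_{1,t_1}*\cdots*\mu_{k,t_k}$. The integral of $|\widehat{\nu_t}(\xi)|^2$ over $t$ is then $\ll(1+|\xi|)^{-k\sigma}$. Thus, for each $0<e<k\sigma-1$, the measure $\nu_t$ satisfies the hypothesis of Lemma~\ref{lem:sobolev} for almost every $t$. Let $e$ increase to $k\sigma-1$ along a sequence.
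\end{proof}

Next we express the effect of one further summand as a planar projection problem. This is the Euclidean counterpart of the passage to point--line incidences in \cite{HLS}.

\begin{lem}\label{lem:linearize}
Let $S\subseteq\R$ be compact, let $(J,A)$ be admissible, and set
\[
 B:=\{(x,t)\in\R\times J:\ x\in H(S+\phi(t,A))\}.
\]
There are a Borel set $B'\subseteq\R^2$ and a set $H'\subseteq\R$ such that
\[
 \dimH B'=\dimH B,\qquad \dimH H'=\dimH H(S),\qquad \pi_a(B')\subseteq H'\quad\text{for all }a\in A.
\]
\end{lem}

\begin{proof}
The complement of $B$ in $\R\times J$ is a countable union of closed sets, so $B$ is Borel. By \eqref{eq:recursion}, we have $x-\phi(t,a)\in H(S)$ for all $(x,t)\in B$ and $a\in A$.

In the linear case, take $B':=\{(x,-t):(x,t)\in B\}$ and $H':=H(S)$. In the product case, let $B'$ be the image of $B$ under the diffeomorphism $(x,t)\mapsto(te^{-x},e^{-x})$, and let $H':=\{\pm e^{-y}:y\in H(S)\}$. Then
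\[
 \pi_a(te^{-x},e^{-x})=(t+a)e^{-x}=\pm e^{-(x-\phi(t,a))}\in H'.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:double}
Let $S\subseteq\R$ be compact with $\dimH H(S)\le1-e$, where $e>0$. Let $(J,A)$ be admissible with $\dimH A\ge\sigma>0$. Then, for almost every $t\in J$,
\[
 \dimH H(S+\phi(t,A))\le1-(2e+\sigma).
\]
\end{prop}

\begin{proof}
If $e>1$, both sets are empty. Otherwise put $d:=1-e\in[0,1)$, and let $B,B'$ be as in Lemma~\ref{lem:linearize}. Suppose that $\dimH B'>d$, and take $d<\gamma<\min\{\dimH B',1\}$. All of $A$ belongs to the exceptional set in Proposition~\ref{prop:RW}, so $\sigma\le2\gamma-\dimH B'$. Letting $\gamma\to d$, we conclude that in every case
\[
 \dimH B\le\max\{d,\,2d-\sigma\}.
\]
If the right-hand side is less than $1$, then $B$ projects to a null set of $t$, and almost every slice is empty. If not, it equals $2d-\sigma$. Proposition~\ref{prop:slice} then bounds the dimension of almost every slice by $2d-\sigma-1=1-(2e+\sigma)$.
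\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:product}(a)]
Fix $\alpha_n<\sigma<\dimH A$. Let $j$ attain the minimum in \eqref{eq:alphan}, and put $k:=n-j$. Define
\[
 e_0:=k\sigma-1,\qquad e_l:=2e_{l-1}+\sigma\quad(1\le l\le j).
\]
The two entries of the maximum in \eqref{eq:alphan} give, respectively,
\[
 e_0>0\qquad\text{and}\qquad e_j=2^j(k\sigma-1)+(2^j-1)\sigma>1.
\]

Let $(J_i,A_i)$, $1\le i\le n$, be admissible pairs with $\dimH A_i>\sigma$, and write $S_l:=\sum_{i\le k+l}\phi(t_i,A_i)$. By Lemma~\ref{lem:start}, $\dimH H(S_0)\le1-e_0$ for almost every $(t_1,\ldots,t_k)$. By Proposition~\ref{prop:double}, if $\dimH H(S_{l-1})\le1-e_{l-1}$, then $\dimH H(S_l)\le1-e_l$ for almost every $t_{k+l}$. After $j$ steps the set $H(S_j)$ is empty, so $S_j$ has interior. The set of $t$ for which $S_j$ contains a given closed rational interval is closed. Hence the set of good $t$ is Borel, and by Fubini's theorem it has full measure in $J_1\times\cdots\times J_n$.

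It remains to choose the pairs. Restricting a Frostman measure to two disjoint intervals, we find compact sets $A',A''\subseteq A$ of dimension greater than $\sigma$ with disjoint convex hulls. Every real number lies in a compact rational interval $J$ for which $(J,A')$ or $(J,A'')$ is admissible. Thus countably many boxes of the above kind cover $\R^n$. Theorem~\ref{thm:product}(a) now follows from \eqref{eq:exp}. Theorem~\ref{thm:general} follows on dividing by $t_1$.
\end{proof}

\section{Projections of uniformly perfect sets}\label{sec:perfect}

For a uniformly perfect summand, we replace Proposition~\ref{prop:RW} by the following estimate, which has no loss.

\begin{prop}\label{prop:marstrand}
Let $K\subseteq\R$ be uniformly perfect, and let $I$ be a closed interval whose interior meets $K$. If $B\subseteq\R^2$ is Borel and $\pi_a(B)\subseteq H\subseteq\R$ for all $a\in K\cap I$, then
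\[
 \dimH H\ge\min\{\dimH B,1\}.
\]
\end{prop}

Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ} recently obtained Marstrand--Mattila estimates under local non-concentration hypotheses. Proposition~\ref{prop:marstrand} is a statement of that kind, and we claim no priority for it. We give a complete proof of the form we need. It combines the flattening property of uniformly perfect measures, due to Rossi and Shmerkin \cite{RS}, with the rescaling of thin tubes used in \cite{OS}.

Let us first deduce the theorems.

\begin{proof}[Proof of Theorems~\ref{thm:perfect} and~\ref{thm:product}(b)]
Let $K\subseteq A$ be uniformly perfect, and fix $1/(n-1)<\sigma<\dimH A$. Consider admissible pairs $(J_i,A_i)$ with $\dimH A_i>\sigma$ for $i<n$, and with $A_n=K\cap I$ for a closed interval $I$ whose interior meets $K$. By Lemma~\ref{lem:start}, for almost every $(t_1,\ldots,t_{n-1})$ the set $S:=\sum_{i<n}\phi(t_i,A_i)$ satisfies $\dimH H(S)<1$.

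Apply Lemma~\ref{lem:linearize} to $S$ and $(J_n,A_n)$. Proposition~\ref{prop:marstrand} shows that the resulting set $B$ satisfies
\begin{equation}\label{eq:smallB}
 \dimH B\le\dimH H(S)<1.
\end{equation}
Hence $B$ projects to a null set of $t_n$. For every other $t_n\in J_n$, the set $H(S+\phi(t_n,A_n))$ is empty. There are two disjoint choices of $I$, so we may cover $\R^n$ by countably many boxes and conclude as in Section~\ref{sec:general}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Let $1<\sigma<\dimH E$, and let $\mu$ be as in \eqref{eq:energy}, with compact support $E_\sigma\subseteq E$. The image of $\mu$ under $x\mapsto t\cdot x$ has Fourier transform $\widehat\mu(\xi t)$, and
\[
 \int_{|t|\le R}|\widehat\mu(\xi t)|^2\,dt
 =|\xi|^{-m}\int_{|y|\le R|\xi|}|\widehat\mu(y)|^2\,dy\ll_R|\xi|^{-\sigma}.
\]
As in Lemma~\ref{lem:start}, we get $\dimH H(t\cdot E_\sigma)\le2-\sigma<1$ for almost every $t$. For such $t$, the argument for \eqref{eq:smallB} shows that the set of $s$ with $H(t\cdot E_\sigma+sK)\ne\varnothing$ has dimension at most $2-\sigma$. Let $\sigma$ increase to $\dimH E$ along a sequence.
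\end{proof}

The rest of the section proves Proposition~\ref{prop:marstrand}. We write $|\omega|$ for the length of a binary word $\omega$. A \emph{$(c,r)$-tree} of depth $h\le\infty$ is a family of real numbers $b_\omega$, indexed by the finite binary words with $|\omega|\le h$, such that
\[
 b_\varnothing=0,\qquad b_{\omega0}=b_\omega,\qquad cr^{|\omega|}\le|b_{\omega1}-b_\omega|\le r^{|\omega|}.
\]
We always have $r\le1/2$, so every descendant of $b_\omega$ lies within $2r^{|\omega|}$ of it. For finite $h$, the \emph{leaf measure} is the law of $b_\omega$ for a uniformly random word $\omega$ of length $h$.

\begin{lem}\label{lem:flat}
Given $c,\theta\in(0,1)$, there are $r\le1/2$ with $1/r\in\mathbb N$, and $k\in\mathbb N$, with the following property. If $\mu$ is the leaf measure of a $(c,r)$-tree of depth $h$, and $\rho=r^j$ with $0\le j\le h$, then
\[
 \int_{|y|\le1/\rho}|\widehat\mu(y)|^{2k}\,dy\ll_{c,\theta}\rho^{-\theta}.
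\]
\end{lem}

\begin{proof}
Take $r\le c/8$, to be fixed below, and put $k:=2r^{-2}$. Let $m_\omega$ be the average of the leaves below $\omega$. Then $m_{\omega0}$ and $m_{\omega1}$ are the two numbers $m_\omega\pm e_\omega$, where
\[
 cr^{|\omega|}/4\le|e_\omega|\le r^{|\omega|}.
\]
Choose $k$ independent uniformly random words of length $h$, and let $S_i$ be the sum of the numbers $m_\omega$ over their prefixes of length $i$. Thus $S_h$ has law $\mu^{*k}$.

Condition on the prefixes of length $i<h$. Then $S_{i+1}-S_i=Z_1+Z_2$, where $Z_1,Z_2$ are independent and each is a sum of $r^{-2}$ terms $\pm e_\omega$ with random signs. By Proposition~\ref{prop:LO}, each of them lies in a given interval of length $2r^i$ with probability $O_c(r)$. By Chebyshev's inequality, each exceeds $\lambda r^{i-1}$ in absolute value with probability at most $\lambda^{-2}$. If $|x|\ge4r^{i-1}$ and $|Z_1+Z_2-x|\le r^i$, then one of $|Z_1|,|Z_2|$ is at least $|x|/4$. It follows that, for every $x\in\R$,
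\[
 \PP\big(|Z_1+Z_2-x|\le r^i\big)\ll_c r\,\big(1+r^{1-i}|x|\big)^{-2}.
\]

Put $p_i:=\sup_x\PP(|S_i-x|\le r^{i-1})$. Splitting the range of $S_i$ into intervals of length $r^{i-1}$ and summing, we get $p_{i+1}\le Crp_i$, where $C$ depends only on $c$. Fix $r$ so small that $C\le r^{-\theta}$. Then $p_j\le\rho^{1-\theta}$. Since $|S_h-S_j|\le4k\rho$, the measure $\mu^{*k}$ gives mass $\ll\rho^{1-\theta}$ to every interval of length $\rho$. Finally,
\[
 \int e^{-\pi\rho^2y^2}|\widehat\mu(y)|^{2k}\,dy
 =\rho^{-1}\iint e^{-\pi(x-x')^2/\rho^2}\,d\mu^{*k}(x)\,d\mu^{*k}(x')\ll\rho^{-\theta}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:count}
Let $0<\beta<1$ and $0<\theta\le(1-\beta)/4$. Let $r,k$ be given by Lemma~\ref{lem:flat}, and put $\eta:=\theta/(2k)$. Let $(b_\omega)$ be a $(c,r)$-tree of depth $h$, and let $\rho=r^j$ with $0\le j\le h$. Suppose that $X_1,X_2\subseteq\rho\Z\cap[0,1]$ have at most $U\le\rho^{-\beta}$ elements each, and that $\rho^\theta\le|\zeta|\le1$. Then
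\[
 \big|\{(\omega,x_1,x_2)\in\{0,1\}^h\times X_1\times X_2:\ |x_1-x_2+\zeta b_\omega|\le7\rho\}\big|\ll_{c,\theta}2^h\rho^\eta U.
\]
\end{lem}

\begin{proof}
Let $\mu$ be the leaf measure, and let $F_i(y):=\sum_{x\in X_i}e^{2\pi ixy}$. Majorize the indicator of $[-7,7]$ by a nonnegative integrable function whose Fourier transform is supported in $[-1,1]$. The count is then
\[
 \ll2^h\rho\int_{|y|\le1/\rho}|F_1(y)||F_2(y)||\widehat\mu(\zeta y)|\,dy.
\]
Since $\rho\int_{|y|\le1/\rho}|F_i|^2=2|X_i|$, the frequencies with $|\widehat\mu(\zeta y)|\le\rho^\eta$ contribute $\ll2^h\rho^\eta U$. By Lemma~\ref{lem:flat}, the other frequencies form a set of measure $\ll|\zeta|^{-1}\rho^{-\theta-2k\eta}\le\rho^{-3\theta}$. They contribute $\ll2^h\rho^{1-3\theta}U^2\le2^h\rho^\theta U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:marstrand}]
Suppose, for contradiction, that
\[
 \dimH H<d<\beta<\min\{\dimH B,1\},\qquad d>0.
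\]
Since $\pi_{a_0+\lambda a}(u,v)=\pi_a(u+a_0v,\lambda v)$, we may assume that $0\in K$, $\operatorname{diam}K\ge1$ and $[-2,2]\subseteq I$. Let $c$ be the constant of uniform perfectness. Choose an integer $\ell\ge4/(1-\beta)$, put $\theta:=1/\ell$, and let $r,\eta$ be as in Lemma~\ref{lem:count}. Then fix a multiple $M$ of $\ell$ with
\begin{equation}\label{eq:M}
 (\beta-d)M>\ell+\ell/\eta.
\end{equation}
Uniform perfectness yields an infinite $(c,r)$-tree $(a_\omega)$ in $K\cap I$. For an infinite word $\omega$, let $a_\omega\in K\cap I$ be the limit along its prefixes.

\medskip
\noindent\textbf{Step 1: discretization.}
Let $\nu$ be a compactly supported probability measure on $B$ with $\nu(B(x,s))\ll s^\beta$. Given a large $h_0$, cover $H$ by intervals from the grids $r^h\Z$, with $h\in M\mathbb N$ and $h\ge h_0$, so that the $d$-th powers of their lengths sum to at most $1$. Choose $z$ according to $\nu$, and independently a uniformly random infinite word $\omega$. Since $\pi_{a_\omega}(z)\in H$, there is an $h\ge h_0$ such that, with probability at least $h^{-2}$, this point lies in one of the chosen intervals of length $\delta:=r^h$. There are at most $\delta^{-d}$ such intervals. We write $X\lessapprox Y$ if $X\ll h^CY$ for a constant $C$, and $X\approx Y$ if $X\lessapprox Y\lessapprox X$.

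Discard the grid squares of side $\delta$ whose $\nu$-mass is less than $\delta^3$, and sort the others dyadically by mass. We obtain a number $w$, a set $P$ of centers of squares with mass in $[w,2w)$, and a set $G\subseteq P\times\{0,1\}^h$, such that
\begin{equation}\label{eq:G}
 |G|\gtrapprox2^h/w\ge2^h|P|,\qquad |P\cap B(x,s)|\ll s^\beta/w\quad(s\ge\delta),
\end{equation}
and such that the numbers $\pi_{a_\omega}(z)$, for $(z,\omega)\in G$, lie in $O(\delta^{-d})$ intervals of length $\delta$. From now on $\omega$ denotes a word of length $h$.

Put $\Delta:=\delta^{1/M}$. For $(z,\omega)\in G$ with $z=(u,v)$, and for $0\le i,j,m\le M$, define:
\begin{itemize}
\item $\omega_m$, the prefix of $\omega$ of length $mh/M$, so that $\omega_M=\omega$;
\item $V_i$, the half-open interval of the grid $\Delta^i\Z$ that contains $v$;
\item $Y_j$, the half-open interval of the grid $\Delta^j\Z$ that contains $\pi_{a_\omega}(z)$;
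\item $W_{m,j}$, the half-open interval of the grid $\Delta^j\Z$ that contains $\pi_{a_{\omega_m}}(z)$.
\end{itemize}
A \emph{statistic} is a tuple formed from these maps and the map $z$. Let $N(F)$ be the number of values that a statistic $F$ takes on $G$.

There are boundedly many statistics. By Lemma~\ref{lem:regular}, after shrinking $G$ we may assume that \eqref{eq:G} still holds and that every nonempty fiber of every statistic $F$ has size $\approx|G|/N(F)$. Consequently, if $F'$ determines $F$, each fiber of $F$ contains $\approx N(F')/N(F)$ fibers of $F'$.

Let $h_0\to\infty$, and pass to a subsequence along which
\[
 [F]:=\lim\frac{\log N(F)}{\log(1/\Delta)}
\]
exists for every $F$. Counting values inside one fiber of $F$ gives
\begin{equation}\label{eq:submod}
 [F,F_1,F_2]+[F]\le[F,F_1]+[F,F_2].
\end{equation}
Also, $[F,F']=[F]$ if $F$ determines $F'$ up to $O(1)$ possibilities. Set
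\[
 f(i,j):=[\omega,V_i,Y_j]-[\omega].
\]
This function is nondecreasing in each variable, with increments at most $1$, and
\begin{equation}\label{eq:boundary}
 f(0,0)=0,\qquad f(0,M)\le dM,\qquad f(j,j)\ge\beta j.
\end{equation}
For the last inequality, note that a fiber of $(\omega,V_j,Y_j)$ confines $z$ to a set of diameter $O(\Delta^j)$, and use \eqref{eq:G}.

\medskip
\noindent\textbf{Step 2: a local estimate.}
Fix $0\le j\le M-\ell$, and put
\[
 D(i):=f(i,j+\ell)-f(i,j)\in[0,\ell].
\]
By \eqref{eq:submod}, $D$ is nonincreasing. We claim that, if $D(0)<\beta\ell$ and $0\le i<j$, then
\begin{equation}\label{eq:claim}
 f(i+1,j+\ell)>f(i,j+\ell)\quad\Longrightarrow\quad D(i)-D(i+\ell)\ge\eta\ell.
\end{equation}

To prove this, put $m:=j-i$ and $\rho:=\Delta^\ell$. Let $\lambda:=2^{(M-m)h/M}$ be the number of words $\omega$ with a given prefix $\omega_m$. The statistic $(z,\omega_m)$ takes at most $2^h|P|/\lambda$ values, so by \eqref{eq:G} each of its fibers has $\gtrapprox\lambda$ elements. Hence
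\begin{equation}\label{eq:indep}
 N(\omega,F)\approx\lambda N(F)
\end{equation}
whenever $F$ is determined by $(z,\omega_m)$ and determines $\omega_m$. This applies to the three statistics
\[
 \mathcal C:=(\omega_m,V_i,W_{m,j}),\qquad
 \mathcal C_1:=(\mathcal C,V_{i+\ell}),\qquad
 \mathcal C_2:=(\mathcal C_1,W_{m,j+\ell}).
\]

We have $\pi_{a_\omega}(z)-\pi_{a_{\omega_m}}(z)=(a_\omega-a_{\omega_m})v$ and $|a_\omega-a_{\omega_m}|\le2\Delta^m$. So, given $(\omega,V_i)$, the intervals $Y_j$ and $W_{m,j}$ determine each other up to $O(1)$ possibilities. The same holds for $Y_{j+\ell}$ and $W_{m,j+\ell}$, given $(\omega,V_{i+\ell})$. Together with \eqref{eq:indep}, this yields
\begin{align}
 U:=N(\mathcal C_2)/N(\mathcal C_1)&=\Delta^{-D(i+\ell)+o(1)},\label{eq:U}\\
 N(\omega,\mathcal C,Y_{j+\ell})/N(\mathcal C)&=\lambda\Delta^{-D(i)+o(1)},\label{eq:classes}\\
 N(\omega,\mathcal C,Y_{j+\ell},V_{i+1})/N(\omega,\mathcal C,Y_{j+\ell})&=\Delta^{-\kappa+o(1)},\label{eq:split}
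\end{align}
where $\kappa:=f(i+1,j+\ell)-f(i,j+\ell)>0$.

Now restrict to one fiber of $\mathcal C$. Let $v_0$ and $w_0$ be the left endpoints of $V_i$ and $W_{m,j}$. Write the left endpoints of $V_{i+\ell}$ and $W_{m,j+\ell}$ as $v_0+\Delta^i\tau$ and $w_0+\Delta^j\xi$, so that $\tau,\xi\in\rho\Z\cap[0,1)$. The numbers
\[
 b:=\Delta^{-m}(a_\omega-a_{\omega_m})
\]
are the leaves of a $(c,r)$-tree of depth $(M-m)h/M\ge\ell h/M$, and
\begin{equation}\label{eq:rescale}
 \big|\pi_{a_\omega}(z)-w_0-(a_\omega-a_{\omega_m})v_0-\Delta^j(\xi+b\tau)\big|\le3\rho\Delta^j.
\end{equation}
Let $\Theta$ be the number of values of $\tau$ on the fiber. Each of them occurs with $\approx U$ values of $\xi$. Since $D(i+\ell)\le D(0)<\beta\ell$, the number of these values of $\xi$ is at most $\rho^{-\beta}$ when $h$ is large.

Let $\Gamma$ be the set of values of $(\omega,\mathcal C_2,Y_{j+\ell})$ on the fiber. Each triple $(\omega,\xi,\tau)$ corresponds to $O(1)$ elements of $\Gamma$, and $|\Gamma|\approx\lambda\Theta U$ by \eqref{eq:indep}. Divide $\Gamma$ into classes according to the value of $(\omega,Y_{j+\ell})$. We count the number $Q$ of ordered pairs of elements that lie in a common class and satisfy $|\tau-\tau'|\ge\Delta=\rho^\theta$.

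The number of classes is given by \eqref{eq:classes}. By \eqref{eq:split}, the value of $V_{i+1}$ divides each class into $\Delta^{-\kappa+o(1)}$ parts, whose sizes agree up to a factor $\Delta^{o(1)}$. Since $\kappa>0$, at least half of the pairs in each class have distinct, nonadjacent intervals $V_{i+1}$ when $h$ is large. These pairs satisfy $|\tau-\tau'|\ge\Delta$. By the Cauchy--Schwarz inequality and \eqref{eq:U},
\[
 Q\ge\frac{|\Gamma|^2}{\lambda\Delta^{-D(i)+o(1)}}
 =\lambda\Theta^2U\,\Delta^{D(i)-D(i+\ell)+o(1)}.
\]

On the other hand, \eqref{eq:rescale} shows that every such pair satisfies
\[
 |\xi-\xi'+(\tau-\tau')b|\le7\rho.
\]
Applying Lemma~\ref{lem:count} for each of the at most $\Theta^2$ choices of $(\tau,\tau')$, we get
\[
 Q\lessapprox\lambda\Theta^2U\rho^\eta.
\]
Comparing the two bounds proves \eqref{eq:claim}.

\medskip
\noindent\textbf{Step 3: summing over scales.}
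Call $j\in\{0,\ell,2\ell,\ldots,M-\ell\}$ \emph{deficient} if $f(0,j+\ell)-f(0,j)<\beta\ell$. If no $j$ is deficient, then $f(0,M)\ge\beta M$, contrary to \eqref{eq:boundary}. Let $j$ be the largest deficient index, and define $D$ as in Step 2. Since $D$ is nonincreasing with values in $[0,\ell]$,
\[
 \sum_{0\le i<j}\big(D(i)-D(i+\ell)\big)\le\ell^2.
\]
By \eqref{eq:claim}, at most $\ell/\eta$ indices $i<j$ satisfy $f(i+1,j+\ell)>f(i,j+\ell)$. Each such increment is at most $1$, so
\[
 f(0,j+\ell)\ge f(j,j+\ell)-\ell/\eta\ge\beta j-\ell/\eta.
\]
No later index is deficient. Therefore
\[
 dM\ge f(0,M)\ge\beta j-\ell/\eta+\beta(M-j-\ell)\ge\beta M-\ell-\ell/\eta,
\]
which contradicts \eqref{eq:M}.
\end{proof}

\section{Sharpness of the linear threshold}\label{sec:sharp}

We now construct the example. We first describe Cantor sets adapted to a single center $z$, and then change the center infinitely often.

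\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose an integer $p\ge2$ so large that $b:=(2p)^{n-1}+1$ satisfies
\[
 \frac{\log p}{\log(2b)}\ge\alpha.
\]
For $z\in\R$, put $L_z(x):=\log|x-z|$. A compact interval $I\not\ni z$ is \emph{$z$-aligned} if $L_z(I)=[y,y+b^{-k}]$ for some $y\in\R$ and some integer $k\ge1$. Its \emph{children} are the $p$ subintervals that $L_z$ maps onto
\[
 [\,y+2ib^{-k-1},\ y+(2i+1)b^{-k-1}\,],\qquad 0\le i<p.
\]
They are again $z$-aligned. On $I$, the function $|L_z'|$ varies by a factor of at most $2$. So the descendants of $I$ after $s$ generations have lengths, and mutual distances, at least $b^{-s}|I|/2$.

Let $\mathcal F$ be a finite family of disjoint $z$-aligned intervals. Let $C_s$ be the union of their descendants after $s$ generations, and let $C:=\bigcap_sC_s$. This is a nowhere dense compact set. For compact $X\subseteq\R$, define
\[
 Z(X):=\Big\{t\in\R^n:\ \sum_{i=1}^nt_i(x_i-z)=0\text{ for some }x\in X^n\Big\}.
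\]

We claim that $Z(C)$ is a null set. Indeed, $L_z(C)$ is a finite union of translates of sets of the form
\[
 \Big\{\sum_{k>k_0}2i_kb^{-k}:\ 0\le i_k<p\Big\}.
\]
Hence $L_z(C)-L_z(C)$ is covered by $O((2p)^s)$ intervals of length $b^{-s}$. The vectors
\[
 \Big(\frac{x_2-z}{x_1-z},\ldots,\frac{x_n-z}{x_1-z}\Big),\qquad x\in C^n,
\]
are therefore covered by $O((2p)^{(n-1)s})$ balls of radius $O(b^{-s})$. Inside any fixed bounded region, the part of $Z(C)$ that comes from one ball has measure $O(b^{-s})$. Since $(2p)^{n-1}<b$, the claim follows on letting $s\to\infty$. By compactness, the closed sets $Z(C_s)$ decrease to $Z(C)$.

Now enumerate the open rational intervals as $O_1,O_2,\ldots$. Choose $z_1\in O_1$, and let $\mathcal F_1$ consist of one $z_1$-aligned interval. Suppose that $z_j$ and $\mathcal F_j$ have been chosen, and apply the preceding construction to them. Pick $z_{j+1}\in O_{j+1}\setminus C$. Then take $s_j$ so large that $2^{s_j}\ge4b$, that
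\begin{equation}\label{eq:BC}
 |Z(C_{s_j})\cap[-j,j]^n|\le2^{-j},
\end{equation}
and that each component $I$ of $C_{s_j}$ satisfies $|I|\le\operatorname{dist}(z_{j+1},I)/b$. Each such $I$ contains a $z_{j+1}$-aligned interval of length at least $|I|/(2b)$. Choose one in each component, and let these form $\mathcal F_{j+1}$. Set
\[
 A:=\bigcap_{j\ge1}\ \bigcup_{I\in\mathcal F_j}I.
\]

Number the generations consecutively through all stages, without counting the shrinking at a change of center as a generation. Every interval in the construction has $p\ge2$ children, whose lengths and mutual distances are at least a fixed multiple of its own length. Hence $A$ is uniformly perfect.

During stage $j$, including the final shrinking, lengths decrease by a factor of at most $4b\cdot b^{s_j}\le(2b)^{s_j}$. So distinct intervals of generation $s$ are $\gg(2b)^{-s}$ apart. Give each of them mass $p^{-s}$. The mass distribution principle yields
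\[
 \dimH A\ge\frac{\log p}{\log(2b)}\ge\alpha.
\]

Finally, by \eqref{eq:BC} and the Borel--Cantelli lemma, almost every $t\in\R^n$ satisfies
\[
 z_j(t_1+\cdots+t_n)\notin t_1A+\cdots+t_nA
\]
for all sufficiently large $j$. Every tail of the sequence $(z_j)$ is dense in $\R$, and $t_1+\cdots+t_n\ne0$ for almost every $t$. Thus $t_1A+\cdots+t_nA$ has empty interior for almost every $t$. Dividing by $t_1$ completes the proof.
\end{proof}

\end{document}
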